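# Generalized cluster modular groups for loop groups of every simple type

Claude

*Autonomous unpublished manuscript*

**Abstract.** George and Ramassamy computed the group of discrete dynamics of a dimer integrable system generated by local moves and geometric $R$-matrix transformations. Their systems live on double Bruhat cells in loop groups of type $A$. We compute the corresponding group for the loop group of every simple Lie group. For the cell of a pair $(u,v)$ of straight elements of the extended affine Weyl group, it is the fibre product of the centralizers of $u$ and $v$ modulo the element $(u,v)$. The only exception occurs when the Newton diagram has no interior point, and then it is an explicit finite group. The main step is to show that a very general loop in the cell commutes only with its own powers, up to the centre.

## 1. Introduction

Goncharov and Kenyon [GK] attached a cluster integrable system to each convex integral polygon $N$, using minimal bipartite graphs on a torus. Closed sequences of local moves give discrete dynamics. George and Inchiostro [GI] computed the group of these dynamics, proving a conjecture of Fock and Marshakov [FM]. George and Ramassamy [GR] then added the geometric $R$-matrix transformations of [ILP]. The enlarged group is a subquotient $\mathcal H_N$ of a product of extended affine symmetric groups if $N$ has an interior lattice point, and a product of symmetric groups otherwise.

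Fock and Marshakov identified the dimer systems with systems on double Bruhat cells in loop groups of type $A$, and noted that the construction makes sense in every type. Parts of the discrete dynamics are known in general. These include factorization maps [HKKR], the cluster structure of the cells [W1, W2], and birational Weyl group actions [BK, GS, IIO]. To our knowledge, the group of all such transformations has been determined only in type $A$, where one can use graphs and plane spectral curves. The goal of this paper is to determine it in all types.

Let $G$ be a simple simply connected complex group, with maximal torus $T$ and extended affine Weyl group $\widehat W=W_a\rtimes\Omega$. An element $u\in\widehat W$ is *straight* if $\ell(u^m)=m\ell(u)$ for all $m\ge1$. The role of a minimal graph is played by a double reduced word for two straight elements $u,v$ with the same image in $\Omega$. The phase space $\mathcal X_{u,v}$ is the double Bruhat cell $G^{u,v}$ modulo conjugation by $T$. The exponents occurring in the fundamental characters of a loop in $G^{u,v}$ form its *Newton diagram* $N$.

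The *generalized cluster modular group* $\mathcal G_{u,v}$ consists of the birational automorphisms of $\mathcal X_{u,v}$ given by closed sequences of braid moves, cyclic shifts, rotations of the affine Dynkin diagram and geometric $R$-matrix transformations. Write $Z(u)$ for the centralizer of $u$ in $\widehat W$, and $\overline Z(u)$ for the finite group it induces on the fixed space of the linear part of $u$.

**Theorem 1.1.** *Let $G$ be of any simple type, and let $u,v$ be as above with $\ell(u)+\ell(v)>0$. If $N$ has an interior point, then*
$$\mathcal G_{u,v}\cong\mathcal H_{u,v}:=\big(Z(u)\times_\Omega Z(v)\big)\big/\langle(u,v)\rangle .$$
*Otherwise $\mathcal G_{u,v}\cong\overline Z(u)\times\overline Z(v)$.*

For $G=SL_m$ these are the two groups of [GR] (Example 3.6). Other types give new groups. For instance, a cell of type $E_8$ with one Hamiltonian has the affine Weyl group of type $E_8$ as its group (Example 3.7). On the dimer side, reaching this symmetry requires Hamiltonian reduction [BGMS].

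We obtain three further results.

1. The subgroup obtained without $R$-matrices is an explicit abelian group. This extends the main theorem of [GI] to all types (Corollary 3.4).
2. The moves exhaust conjugation in the loop group: two very general points of $\mathcal X_{u,v}$ are conjugate only if they lie in one $\mathcal G_{u,v}$-orbit (Corollary 3.5).
3. If $N$ has an interior point, the centralizer of a very general $g\in G^{u,v}$ is $Z(G)\times\langle g\rangle$ (Corollary 3.5).

The last statement replaces the theorem of [GI] on line bundles on toric surfaces, which is what identifies the trivial transformations in [GR]. Our proof studies the Weyl group monodromy of the eigenvalues of $g$ as some Hamiltonians tend to infinity.

We use no Poisson geometry, and we do not claim that the $R$-matrix transformations are compositions of mutations. In type $A$ our moves pass only through graphs that come from words. That other minimal graphs give nothing more is a result of [GR], which we do not reprove.

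### Organization of the paper

Section 2 contains background. In Section 3 we construct the transformations and show that each is determined by an element of $Z(u)\times_\Omega Z(v)$. Section 4 shows that every such element occurs. Section 5 studies the centralizer of a very general loop, and Section 6 completes the proof.

## 2. Double Bruhat cells in loop groups

### 2.1 The loop group

Let $r$ be the rank of $G$, let $B,B^-$ be opposite Borel subgroups containing $T$, and let $W$ be the Weyl group. Denote the simple roots by $\alpha_i$, the fundamental weights by $\omega_i$, and the weight lattice by $P$. Let $Q^\vee\subset P^\vee$ be the coroot and coweight lattices, and put $V=P^\vee\otimes\mathbb R$. For $\lambda\in V$ write
$$\lambda_i=\langle\omega_i,\lambda\rangle,\qquad \operatorname{ex}(\lambda)=\exp(2\pi\sqrt{-1}\,\lambda)\in T .$$

The group $\widehat W=P^\vee\rtimes W$ acts on $V$, and $\bar x$ denotes the linear part of $x$. The stabilizer of the fundamental alcove $A$ is $\Omega\cong P^\vee/Q^\vee$. The *class* of $x$ is its image in $\Omega$. The simple affine roots are $a_0,\dots,a_r$, with reflections $s_0,\dots,s_r$.

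Let $LG\subset G(\mathbb C[z^{\pm1/|\Omega|}])$ be generated by $G(\mathbb C[z^{\pm1}])$ and the elements $z^\lambda$, $\lambda\in P^\vee$. Put
$$B_+=\{g\in G(\mathbb C[z^{-1}]):g(\infty)\in B\},\qquad B_-=\{g\in G(\mathbb C[z]):g(0)\in B^-\}.$$
Then $B_+\cap B_-=T$, and $LG$ has Bruhat and Birkhoff decompositions indexed by $\widehat W$. We write $\dot x$ for a lift of $x$, with $z^\lambda$ lifting translation by $\lambda$. Let $e_i(c)\in B_+$ and $f_i(c)\in B_-$ be the root subgroups of $a_i$ and $-a_i$.

All of this is defined over $\overline{\mathbb Q}$. A point is *very general* if it lies on no proper subvariety defined over $\overline{\mathbb Q}$.

### 2.2 Straight elements

Some power $u^m$ of $u\in\widehat W$ is a translation by $m\nu_u$, and $\nu_u$ is the *Newton point* of $u$. Let $V^u$ be the fixed space of $\bar u$, and $r_u=\dim V^u$. The set
$$E_u=\{p\in V:up=p+\nu_u\}$$
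is an affine subspace parallel to $V^u$. It meets every nonempty $u$-stable convex set, because it contains the average of $p,up,\dots,u^{m-1}p$.

Let $L\subset M$ be the Levi subgroups of $G$ whose roots vanish on $V^u$ and on $\nu_u$ respectively. Their affine roots define $L$-walls and $M$-walls, which cut $V$ into $L$-alcoves and $M$-alcoves.

An element $u$ is straight if and only if $\ell(u)=2\sum_i\nu_i$, where $\nu$ is the dominant conjugate of $\nu_u$. A straight element has minimal length in its conjugacy class [HN]. Call an alcove $xA$ *$u$-straight* if $x^{-1}ux$ is straight. Equivalently, the sequence $(u^jxA)_{j\in\mathbb Z}$ crosses no wall twice.

**Lemma 2.1.** *Every $u$-straight alcove lies in a $u$-stable $M$-alcove. All $u$-straight alcoves lie in one $L$-alcove, which contains $E_u$.*

*Proof.* The side of an $M$-wall on which $u^jxA$ lies is periodic in $j$, so it is constant. Hence the $M$-alcove and the $L$-alcove containing $xA$ are $u$-stable. The latter therefore meets $E_u$. It contains $E_u$ because the roots of $L$ are constant on $E_u$. ∎

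### 2.3 The phase space

A *straight pair* $(u,v)$ consists of two straight elements of the same class $\tau$. Put $n=\ell(u)+\ell(v)$, and assume $n>0$ unless stated otherwise. We often use the following fact.

**(F)** If $u$ is straight and $\ell(u)>0$, then the $\tau$-translates of the letters of a reduced word for $u\tau^{-1}$ exhaust $\{0,\dots,r\}$.

Indeed, otherwise $u$ would have finite order.

The cell $G^{u,v}=B_+uB_+\cap B_-vB_-$ is irreducible of dimension $r+n$. Shuffle reduced words for $u\tau^{-1}$ and $v\tau^{-1}$. Put $E_j=f_i$ if the $j$th letter is an $i$ from the first word, and $E_j=e_i$ if it is an $i$ from the second. Then
$$(d,c_1,\dots,c_n)\mapsto d\,E_1(c_1)\cdots E_n(c_n)\,\dot\tau \tag{2.1}$$
identifies $T\times(\mathbb C^\times)^n$ with a dense open subset of $G^{u,v}$ [W1, W2]. Conjugation by $T$ acts on this chart by translations. By (F), the stabilizer of each point is the centre $Z(G)$. The quotient is an $n$-dimensional torus, and we denote it, up to birational equivalence, by $\mathcal X_{u,v}$.

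### 2.4 Casimirs and the Newton diagram

Let $B_\pm^{\rm u}$ be the kernel of $B_\pm\to T$. For $g\in G^{u,v}$ define $\delta_\pm(g)\in T$ by
$$g\in B_+^{\rm u}\,\delta_+\dot u\,B_+^{\rm u}\ \cap\ B_-^{\rm u}\,\delta_-\dot v\,B_-^{\rm u}.$$
Each of $\delta_\pm$ takes all values in $T$. The functions $\psi(\delta_+)$ for $\psi\in P^{\bar u}$, and $\psi(\delta_-)$ for $\psi\in P^{\bar v}$, descend to $\mathcal X_{u,v}$. We call them *Casimirs*.

Let $\kappa\in P^\vee$ represent $\tau$. Let $\nu^+$ be the dominant conjugate of $\nu_u$, and $\nu^-$ the antidominant conjugate of $\nu_v$. The *Newton diagram* is
$$N=\{(i,l):1\le i\le r,\ l\in\kappa_i+\mathbb Z,\ \nu_i^-\le l\le\nu_i^+\}.$$
A point of $N$ is *upper* if $l=\nu^+_i$, *lower* if $l=\nu_i^-$, and *interior* otherwise. A nonzero dominant vector has positive coordinates, so no point is both upper and lower. Let $\mathsf g$ be the number of interior points.

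## 3. The generalized cluster modular group

### 3.1 A normal form

Let $\widehat G$ be generated by $G(\mathbb C((z^{-1})))$ and the $z^\lambda$. Let $I$ be the completion of $B_+$, so that $\widehat G/I=LG/B_+$. For $H\subset G$ put $I_H=I\cap H(\mathbb C((z^{-1})))$. If $u$ is straight, then $\dot u$ normalizes $I_M$ and $I_L$ by Lemma 2.1.

Call $g\in IuI$ *$u$-regular* if $\operatorname{Ad}(\delta_+\dot u)-1$ is invertible on the span of each $u$-orbit of affine root spaces that belong to $M$ but not to $L$. On such an orbit, a power of $\operatorname{Ad}(\delta_+\dot u)$ is a constant times a nontrivial character of $\delta_+$. Only finitely many constants and characters occur. So regularity is a nonempty open condition, and it is invariant under conjugation by $I$.

The first step of the next proof is the argument of [GHKR, Theorem 2.1.2] for Frobenius conjugation. See also [H2].

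**Proposition 3.1.** *Let $u$ be straight.*

1. *Every $g\in IuI$ is $I$-conjugate into $I_M\dot u$. If $g$ is $u$-regular, it is $I$-conjugate into $I_L\dot u$.*
2. *Let $\gamma\in I_L\dot u$ be $u$-regular, and let $u'$ be a straight conjugate of $u$. For $k\in\widehat G$, we have $k^{-1}\gamma k\in Iu'I$ if and only if $k\in\dot xI$ for some $x$ with $x^{-1}ux=u'$. For such $x$, the element $\dot x^{-1}\gamma\dot x$ is $u'$-regular and lies in $I_{L'}\dot u'$, where $L'=\dot x^{-1}L\dot x$.*

*Proof.* (1) Let $U$ and $U'$ be the unipotent subgroups whose roots are negative and positive on $\nu_u$, so that $I=I_UI_MI_{U'}$. Since $u$ is straight, the groups $\dot u^jI_U\dot u^{-j}$ and $\dot u^{-j}I_{U'}\dot u^j$ decrease to $1$ as $j\to\infty$. Put
$$I_j=I\cap\dot u^jI\dot u^{-j}=(\dot u^jI_U\dot u^{-j})I_MI_{U'}.$$
We may assume $g\in I_0\dot u$. If $g\in I_j\dot u$, then conjugating by its $U$-factor moves it into $I_{j+1}\dot u$. The conjugators converge, so we reach $I_MI_{U'}\dot u$. The symmetric argument removes the $U'$-factor.

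Now choose $p\in E_u$ in the $M$-alcove containing $A$, and let $(M_s)_{s>0}$ be the Moy–Prasad filtration of $I_M$ at $p$. It is $\dot u$-stable. An element of $I_M\dot u$ acts on each graded piece $\mathfrak m_s$ by $\operatorname{Ad}(\delta_+\dot u)$. Let $\mathfrak l_s\subset\mathfrak m_s$ be the part coming from $L$. Regularity says that $\operatorname{Ad}(\delta_+\dot u)-1$ is invertible on $\mathfrak m_s/\mathfrak l_s$. So an element of $M_sI_L\dot u$ can be conjugated by $M_s$ into $M_{s'}I_L\dot u$, where $s'$ is the next jump. Passing to the limit proves (1).

A power of any $\gamma\in I_M\dot u$ lies in $I_Mz^{m\nu_u}$. Hence, in any representation of $G$:
$$\text{on the subspace where $\nu_u$ has weight $c$, all eigenvalues of $\gamma$ have degree $c$ in $z$.}\tag{3.1}$$

(2) If $x^{-1}ux=u'$, then $A$ and $xA$ lie in the same $L$-alcove. This gives the "if" direction and the last assertion.

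Conversely, write $u'=x_0^{-1}ux_0$ and $I'=(\dot x_0I\dot x_0^{-1})_M$. By (1), after changing $k$ within $kI$, the element $k_0=k\dot x_0^{-1}$ satisfies $k_0^{-1}\gamma k_0\in I'\dot u$. By (3.1), $\operatorname{Ad}k_0$ preserves the grading by $\nu_u$, so $k_0$ centralizes $\nu_u$. The Bruhat decomposition for $M$ gives $k_0\in b\dot yI'$ with $b\in I_M$ and $y$ in the extended affine Weyl group of $M$. The element $\gamma k_0$ lies in both $I_M\dot u\dot yI'$ and $I_M\dot y\dot uI'$, so $uy=yu$.

Put $x=yx_0$ and $I''=(\dot xI\dot x^{-1})_M$. Then $kI=b\dot xI$. Since $I_L\subset I''$, we also have $b^{-1}\gamma b\gamma^{-1}\in I''$. It remains to prove $b\in I''$.

Suppose not. Choose $b$ in its coset $b(I_M\cap I'')$ so that $b\in M_s$ with $s$ maximal. The image $\mathfrak j_s$ of $M_s\cap I''$ in $\mathfrak m_s$ is $\gamma$-stable and contains $\mathfrak l_s$. The class of $b$ in $\mathfrak m_s/\mathfrak j_s$ is nonzero and fixed by $\operatorname{Ad}(\delta_+\dot u)$. This contradicts regularity. ∎

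The same statements hold for $B_-$, over $\mathbb C((z))$.

### 3.2 Conjugation maps

Call $(x,y)$ *admissible* for $(u,v)$ if $x$ and $y$ have the same class, and both $u'=x^{-1}ux$ and $v'=y^{-1}vy$ are straight.

**Proposition 3.2.** *Let $(x,y)$ be admissible. For generic $g\in G^{u,v}$ there is $k\in G^{x,y}$, unique up to right multiplication by $T$, with $k^{-1}gk\in G^{u',v'}$. This defines a birational map*
$$\mu^{x,y}:\mathcal X_{u,v}\dashrightarrow\mathcal X_{u',v'}.$$
*If $k'$ is the conjugator of $k^{-1}gk$ for an admissible pair $(x',y')$, then $kk'\in G^{xx',yy'}$. In particular $\mu^{x',y'}\circ\mu^{x,y}=\mu^{xx',yy'}$. Finally, $\mu^{u,v}$ is the identity.*

*Proof.* Write $g=b\gamma b^{-1}$ as in Proposition 3.1. Exactly one coset $C_+\subset B_+xB_+$ conjugates $g$ into $B_+u'B_+$, namely the one corresponding to $b\dot xI$. Similarly there is a unique coset $C_-\subset B_-yB_-$. We must show that they intersect.

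By the Birkhoff decomposition, $C_+=k\dot wB_+$ and $C_-=kB_-$ for some $k\in LG$ and $w\in W_a$. The element $w$ is constant for generic $g$. The element $k$ is unique up to the finite-dimensional group $S=\dot wB_+\dot w^{-1}\cap B_-$. So the pairs $(g,k)$ form a family of dimension $r+n+\dim S$. The element $g'=k^{-1}gk$ lies in
$$Y=\dot wB_+u'B_+\dot w^{-1}\cap B_-v'B_- .$$
By the uniqueness above, applied to $(x^{-1},y^{-1})$, the element $g'$ determines $k$ up to left multiplication by $T$. Hence $\dim Y\ge n+\dim S$.

Consider the map
$$Y\to\dot wB_+u'B_+/B_+\times B_-v'B_-/B_-\cong\mathbb C^n,\qquad g'\mapsto(g'\dot wB_+,\,g'B_-).$$
Its fibres are cosets of $S$, so it is dominant. Every pair in its image has relative position $w$. Therefore a generic element of $B_-v'^{-1}B_-\dot wB_+u'B_+$ lies in $B_-wB_+$.

Multiplying $B_-wB_+$ on the right by a generic element of $B_+s_iB_+$ replaces $w$ by the shorter of $w$ and $ws_i$. The same rule holds on the left. Consequently:

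- no letter of $u'\tau^{-1}$ is a right descent of $w$;
- no letter of $v'\tau^{-1}$ is a left descent of $w$;
- $\tau^{-1}w\tau=w$.

By (F), $w$ has no right descent or no left descent. So $w=1$.

Thus $k$ exists, and the image of the correspondence is dense in $G^{u',v'}$. The correspondence is constructible and generically one-to-one on $T$-orbits, so it is birational.

For the composition rule, write $k=b\dot xb'^{-1}$ with $b'\in I$. Then $k^{-1}gk=b'(\dot x^{-1}\gamma\dot x)b'^{-1}$ is again a normal form. So $k'\in b'\dot x'I$ and $kk'\in b\dot x\dot x'I$, and similarly for $B_-$. For $(x,y)=(u,v)$, take $k=g$. ∎

### 3.3 Elementary and geometric $R$-matrix transformations

The *elementary transformations* are the following.

1. A change of the double reduced word, by braid moves or reshuffling. This changes the chart (2.1) and has *type* $(1,1)$.
2. A *cyclic shift*, which carries the first factor of (2.1) around to the end, or the inverse of this. It is $\mu^{s_i,1}$ with $s_iu<u$ or $us_i<u$, or the analogous map $\mu^{1,s_i}$.
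3. A *rotation* $\mu^{\pi,\pi}$ with $\pi\in\Omega$, which is conjugation by $\dot\pi$.

Suppose that $u$ permutes a proper subset $\{a_i\}_{i\in K}$ of the simple affine roots transitively. The longest element $w_K$ of $\langle s_i:i\in K\rangle$ then commutes with $u$. We call the involution $\mu^{w_K,1}$ a *geometric $R$-matrix transformation*, and likewise $\mu^{1,w_K}$ when $v$ permutes the subset.

For $K=\{i\}$, this map is $g\mapsto f_i(-c)\,g\,f_i(c)$, for the unique $c\ne0$ that keeps $g$ in its cell. In other words, one inserts a cancelling pair of factors and carries one of them around the cyclic word. This is the Lie-theoretic form of the bigon construction in [ILP].

A *generalized cluster transformation* based at $(u,v)$ is a sequence of these moves from $(u,v)$ back to itself. Its *type* is the product of the superscripts of its moves, in order. The type lies in
$$\mathcal L_{u,v}=Z(u)\times_\Omega Z(v).$$
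By Proposition 3.2, a transformation of type $(x,y)$ induces the map $\mu^{x,y}$. It is *trivial* if this map is the identity. The group $\mathcal G_{u,v}$ is the group of generalized cluster transformations modulo the trivial ones.

### 3.4 The group $\mathcal H_{u,v}$

The precise form of Theorem 1.1 is the following.

**Theorem 3.3.** *Every element of $\mathcal L_{u,v}$ is the type of a generalized cluster transformation. If $\mathsf g\ge1$, then $\mu^{x,y}$ is the identity exactly when $(x,y)$ is a power of $(u,v)$. If $\mathsf g=0$, it is the identity exactly when $\bar x$ fixes $V^u$ and $\bar y$ fixes $V^v$ pointwise.*

The group $Z(u)$ fixes $\nu_u$, so it lies in the extended affine Weyl group of $M$. In that group, let $\Omega_u$ be the stabilizer of the $M$-alcove containing $A$. It contains $u$, and it is isomorphic to $P^\vee$ modulo the coroot lattice of $M$. Hence
$$Z(u)=W_u\rtimes\Omega_u,$$
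where $W_u$ is the centralizer of $u$ in the affine Weyl group of $M$.

**Corollary 3.4.** *Let $\mathsf g\ge1$ and $\mathcal A=(\Omega_u\times_\Omega\Omega_v)/\langle(u,v)\rangle$. Then*
$$\mathcal G_{u,v}\cong(W_u\times W_v)\rtimes\mathcal A .$$
*The abelian group $\mathcal A$ is the subgroup given by sequences of elementary transformations alone.*

**Corollary 3.5.** *Let $g\in G^{u,v}$ be very general. The points of $G^{u,v}$ that are conjugate to $g$ in $LG$ form, modulo $T$, one $\mathcal G_{u,v}$-orbit. If $\mathsf g\ge1$, the centralizer of $g$ in $LG$ is $Z(G)\times\langle g\rangle$.*

**Example 3.6.** Take a polygon of height $m$, with coordinates chosen so that no side is horizontal. It corresponds to a straight pair for $SL_m$ [FM, GG]. The Newton diagram is the set of lattice points of the polygon other than its top and bottom vertices.

Here $\widehat W$ is the extended affine symmetric group $\widehat S_m$ modulo its central shift by $m$. The centralizers of $u$ and $v$ in $\widehat S_m$ are the products of the groups $\widehat S_{|E|}$ over the right and left sides $E$, where $|E|$ is the lattice length. Their fibre product over $\mathbb Z$ is the group $L_N$ of [GR]. The central shift and $(u,v)$ generate the copy of the first homology of the torus. So $\mathcal H_{u,v}=\mathcal H_N$, and $\overline Z(u)\times\overline Z(v)=\prod_ES_{|E|}$.

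**Example 3.7.** Let $G=E_8$ and $v=1$. In Bourbaki's numbering, let $u$ be straight with
$$(\nu_i^+)=\tfrac1{20}(8,12,16,24,20,15,10,5).$$
Such a $u$ exists by the construction in the proof of Proposition 5.4. Then $n=11$, and the only interior point is $(4,1)$. We have $W_u=1$, $\Omega_u=\langle u\rangle$ and $W_v=W_a$. So $\mathcal G_{u,v}$ is the affine Weyl group of type $E_8$.

## 4. Existence of generalized cluster transformations

We record a sequence of moves on the $u$-side by the alcove $xA$, where $x$ is the product of their types so far. The averaging argument below is a discrete version of the gradient flow of [HN].

**Lemma 4.1.** *Two $u$-straight alcoves are joined by cyclic shifts if and only if they lie in the same $M$-alcove.*

*Proof.* The wall crossed by a cyclic shift from $C$ separates $C$ from $uC$ or from $u^{-1}C$. By Lemma 2.1 it is not an $M$-wall. This proves "only if".

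Conversely, let $D$ be a $u$-stable $M$-alcove. First suppose that $A$ and $s_iA$ are $u$-straight alcoves in $D$. If both $s_iu>u$ and $us_i>u$, then $\ell(s_ius_i)=\ell(u)$ forces $s_ius_i=u$. The common wall is then $u$-stable, so it is an $M$-wall, which is impossible. After conjugating, this shows that any two adjacent $u$-straight alcoves in $D$ differ by a cyclic shift.

Let $E^\varepsilon$ be a small tubular neighbourhood of $E_u$. For $p\in E^\varepsilon$, the vector $up-p$ is close to $\nu_u$. So every root outside $M$ is strictly monotone along $(u^jp)$. Hence all alcoves meeting $D\cap E^\varepsilon$ are $u$-straight. This set is open and convex, so these alcoves are joined by cyclic shifts.

Now let $C\subset D$ be any $u$-straight alcove, and let $p\in C$ be generic. Put $\Pi=\frac23\,\mathrm{id}+\frac13u$. The alcove containing $\Pi p$ meets the segment $[p,up]$. It therefore lies on a minimal gallery from $C$ to $uC$, and so is reached from $C$ by cyclic shifts. The affine map $\Pi$ is invertible, preserves $E_u$, and contracts the directions normal to $E_u$. Iterating it, we reach $D\cap E^\varepsilon$. ∎

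**Proposition 4.2.** *Every element of $\mathcal L_{u,v}$ is the type of a generalized cluster transformation. The types of sequences of elementary transformations are exactly the elements of $\Omega_u\times_\Omega\Omega_v$.*

*Proof.* Let $D$ be the $M$-alcove containing $A$. The $u$-stable $M$-alcoves are the $yD$ with $y\in W_u$. Since $u$ permutes the walls of $D$, it acts on the affine Weyl group of $M$ by a diagram automorphism. Its fixed subgroup $W_u$ is generated by the longest elements $w_K$, where $K$ runs over the $u$-orbits of walls of $D$ that generate a finite group [Lu, Appendix].

Fix such a $K$. The open face of $D$ of type $K$ is convex and $u$-stable, so it meets $E_u$. It is also stable under translation by $\mathbb R\nu_u$. Hence it contains a point $p\in E_u$ that lies on no wall other than those of the group generated by $K$.

Let $C\subset D$ be the alcove whose closure contains $p$. Both $C$ and $w_KC$ meet $E^\varepsilon$ and lie in $u$-stable $M$-alcoves, so they are $u$-straight. The walls in $K$ are walls of $C$, and $u$ permutes the corresponding simple roots of $C$ transitively. So $C\mapsto w_KC$ is a geometric $R$-matrix transformation. Together with Lemma 4.1, this shows that any two $u$-straight alcoves are joined by moves.

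Given $(x,y)\in\mathcal L_{u,v}$ of class $\pi$, move from $A$ to $xA$ on the $u$-side and from $A$ to $yA$ on the $v$-side. Then rotate by $\pi$. The resulting type is $(x,y)$. By Lemma 4.1, $R$-matrices can be avoided exactly when $x\in\Omega_u$ and $y\in\Omega_v$. ∎

## 5. Spectral invariants and centralizers

Let $\chi=(\chi_1,\dots,\chi_r)$ be the fundamental characters of $G$. For dominant $\lambda$, let $M_\lambda$ be the Levi subgroup centralizing $\lambda$, with Weyl group $W_\lambda$. Let $\chi_i^\lambda$ be the irreducible character of $M_\lambda$ with highest weight $\omega_i$. Call $i$ a *break* of $\lambda$ if $\langle\alpha_i,\lambda\rangle>0$. In that case $\chi_i^\lambda=\omega_i$.

By [St], the map $\chi^\lambda$ identifies $T/W_\lambda$ with the subset of $\mathbb C^r$ where the break coordinates are nonzero. It is étale at the points that are regular in $M_\lambda$.

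### 5.1 Leading terms

Lemmas 5.1 and 5.3 go back to Kottwitz [Ko], and Lemma 5.2 is close to [BS]. We include the short proofs.

**Lemma 5.1.** *Let $t=s^\lambda d\,(1+o(1))$ be a point of $T$ over Puiseux series in $s^{-1}$, with $\lambda$ dominant. Then*
$$\chi_i(t)=\chi_i^\lambda(d)\,s^{\lambda_i}+\text{lower terms}.$$
*Moreover, $\lambda$ is the only dominant vector for which $\deg\chi_i(t)\le\lambda_i$ for all $i$, with equality at the breaks.*

*Proof.* The formula follows by collecting the weights on which $\lambda$ is largest. Let $\lambda'$ be a second such vector. Then $\lambda_i\le\lambda_i'$ at the breaks of $\lambda$, so $(\lambda,\lambda-\lambda')\le0$ for an invariant inner product. Adding the symmetric inequality gives $\lambda=\lambda'$. ∎

**Lemma 5.2.** *Let $\epsilon$ be a central element of finite order in $M_\lambda$. Suppose that $w(d)=\epsilon d$ with $w\in W_\lambda$, and that the values $\chi_i^\lambda(d)$ with $\omega_i(\epsilon)=1$ are algebraically independent over $\overline{\mathbb Q}$. Then $d$ is a generic point of a coset of $(T^w)^\circ$ defined over $\overline{\mathbb Q}$. In particular, $\psi(d)$ is transcendental for every nonzero $\psi\in P^w$.*

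*Proof.* The solutions of $w(d')=\epsilon d'$ form finitely many such cosets. On them, $\chi_i^\lambda$ vanishes unless $\omega_i(\epsilon)=1$. Since $\chi^\lambda$ has finite fibres, their dimension is at most the number of $i$ with $\omega_i(\epsilon)=1$. The transcendence degree of $d$ is at least this number. ∎

**Lemma 5.3.** *Put $\epsilon=\operatorname{ex}(\nu^+-\kappa)$. The eigenvalues of $\bar u$ are the numbers $\omega_i(\epsilon)^{-1}$. There is $t_0\in T$, regular in $M_{\nu^+}$, with $\chi_i^{\nu^+}(t_0)=0$ whenever $\omega_i(\epsilon)\ne1$. If $n>0$, then*
$$n=2\mathsf g+r_u+r_v .$$

*Proof.* By Lemma 2.1, some $p\in E_u$ lies on no $M$-wall. Conjugate $u$ and $p$ by $W$ so that $\nu_u=\nu^+$, and put $t_0=\operatorname{ex}(p)$. Then $t_0$ is regular in $M_{\nu^+}$ and is fixed by $t\mapsto\epsilon^{-1}\bar u(t)$. The map $\chi^{\nu^+}$ intertwines this automorphism with $\operatorname{diag}(\omega_i(\epsilon)^{-1})$, and it is étale at $t_0$. This gives the first two claims.

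Let $\theta_i^\pm\in(0,1]$ be congruent to $\pm(\nu_i^\pm-\kappa_i)$ modulo $\mathbb Z$. If row $i$ of $N$ has $\mathsf g_i$ interior points, then
$$\nu_i^+-\nu_i^-=\mathsf g_i-1+\theta_i^++\theta_i^- .$$
The eigenvalues of $\bar u$ are stable under complex conjugation, so $2\sum_i\theta_i^+=r+r_u$. Similarly $2\sum_i\theta_i^-=r+r_v$. Now use $n=2\sum_i(\nu_i^+-\nu_i^-)$. ∎

### 5.2 The spectral invariants

For $g\in G^{u,v}$ we have $\chi_i(g)\in z^{\kappa_i}\mathbb C[z^{\pm1}]$. By (3.1) and Lemma 5.1,
$$\chi_i(g)=\sum_{(i,l)\in N}c_{i,l}\,z^l .$$
Moreover, for each break $i$ of $\nu^+$, the point $(i,\nu_i^+)$ belongs to $N$ and its coefficient is nonzero. The same holds on the lower side. The interior coefficients are the *Hamiltonians*.

We need two facts about straight conjugacy classes.

- For every $x\in\widehat W$, some straight conjugacy class has the same image in $\Omega$ and the same dominant Newton point as $x$ [HN, Theorem 3.3].
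- Suppose a straight conjugacy class has image $\tau$ and dominant Newton point $\nu'$, with $\nu_i'\le\nu_i^+$ for all $i$. Then it contains a straight element $u'\le u$ in the Bruhat order [H1, Theorem B and §3.2].

**Proposition 5.4.** *For very general $g\in G^{u,v}$, the coefficients $c_{i,l}$ are algebraically independent over $\overline{\mathbb Q}$.*

*Proof.* We show that $G^{u,v}\to\mathbb C^N$ is dominant, by induction on $n\ge0$.

If $n=0$, the cell is $T\dot\tau$, and $|N|=\dim V^\tau$ by Lemma 5.3. For $d\in(T^{\bar\tau})^\circ$ and $m=|\Omega|$ we have $(d\dot\tau)^m=d^m\dot\tau^m$ with $\dot\tau^m\in T$. So the image has dimension at least $|N|$.

Otherwise we may assume by symmetry that $\ell(u)>0$. Following [Ch], we remove one vertex from $N$. Let $j$ be a break of $\nu^+$, and put $m_j=\nu_j^+-1$. For $i\ne j$, let $m_i$ be the largest element of $\kappa_i+\mathbb Z$ that does not exceed $\nu_i^+$.

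Dominant vectors are closed under coordinatewise minima. So there is a least dominant $\nu'$ with $\nu_i'\ge m_i$ for all $i$. By minimality:

- $\nu_i'=m_i$ at the breaks of $\nu'$;
- $\nu_i'\le\nu_i^+$ for all $i$, and $\nu_j'<\nu_j^+$.

Compose a Coxeter element of $W_{\nu'}$ with translation by $\sum m_i\alpha_i^\vee$. The result has class $\tau$ and Newton point $\nu'$. The two facts above now give a straight $u'<u$ with dominant Newton point $\nu'$. The diagram of $(u',v)$ is $N\setminus\{(j,\nu_j^+)\}$.

Setting some parameters in (2.1) to zero shows that $G^{u',v}$ lies in the closure of $G^{u,v}$. By induction, the closure of the image of $G^{u,v}$ contains the hyperplane $c_{j,\nu_j^+}=0$. This closure is irreducible and is not contained in that hyperplane, so it is $\mathbb C^N$. ∎

### 5.3 Monodromy

Let $\Bbbk\supset\overline{\mathbb Q}$ be an algebraically closed field. Take coefficients $c_{i,l}\in\Bbbk$ whose upper and lower members are algebraically independent over $\overline{\mathbb Q}$. The interior ones may be arbitrary. Put $\mathbb F=\overline{\Bbbk(z)}$, and choose $t\in T(\mathbb F)$ with $\chi_i(t)=\sum_lc_{i,l}z^l$. Since $T\to T/W$ is finite, every $\psi(t)$ is integral over $\Bbbk[z^{\pm1}]$, as is its inverse.

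Fix a place of $\mathbb F$ over $z=\infty$. By Lemma 5.1, after conjugating by $W$, we have there $t=z^{\nu^+}d_+(1+o(1))$. The value $\chi_i^{\nu^+}(d_+)$ is the upper coefficient of row $i$, or $0$ if that row has no upper point. By Lemma 5.3, a generic point with this vanishing pattern is regular in $M_{\nu^+}$. Hence $t$ is regular in $G$, and so has trivial stabilizer in $W$.

For $\sigma\in\operatorname{Gal}(\mathbb F/\Bbbk(z))$, write $\sigma(z^\kappa)=\zeta_\sigma z^\kappa$ with $\zeta_\sigma\in Z(G)$. Then there is a unique $w_\sigma\in W$ with
$$\sigma(t)=\zeta_\sigma\,w_\sigma(t).\tag{5.1}$$
Let $w_+$ correspond to the local monodromy $z^c\mapsto e^{2\pi\sqrt{-1}c}z^c$ at our place. Comparing leading terms gives $w_+(d_+)=\operatorname{ex}(\nu^+-\kappa)\,d_+$. Lemma 5.2 then yields the following statement, which is unaffected by conjugating $t$.

**(★)** The leading coefficient $d_+$ is algebraic over the field generated by the upper coefficients. It is a generic point of a coset of $(T^{w_+})^\circ$ defined over $\overline{\mathbb Q}$.

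The same holds for $d_-$, $w_-$ and the lower coefficients, at a fixed place over $z=0$.

**Lemma 5.5.** *The elements $w_\sigma$ have no common nonzero fixed vector in $V$.*

*Proof.* Otherwise they fix some $\psi\ne0$ in the root lattice. Then $\psi(t)$ is a unit of $\Bbbk[z^{\pm1}]$, say $cz^m$, and $c=\psi(d_+)=\psi(d_-)$. By (★), $c$ is transcendental. It is also algebraic over each of two disjoint sets of independent variables, which is impossible. ∎

### 5.4 The centralizer of a very general loop

**Theorem 5.6.** *Suppose $\mathsf g\ge1$. If $h\in LG$ commutes with a very general $g\in G^{u,v}$, then $h^a=g^b$ for some integers $a\ge1$ and $b$.*

*Proof.* We apply Section 5.3 with $\Bbbk=\mathbb C$. The loop $g$ is conjugate over $\mathbb F$ to the regular element $t$, and the same conjugation puts $h$ in $T(\mathbb F)$.

Put $\Gamma_z=\operatorname{Gal}(\mathbb F/\mathbb C(z))$. Let $\mathcal U$ be the group of those $t'\in T(\mathbb F)$ such that all $\psi(t')$ are integral over $\mathbb C[z^{\pm1}]$ and
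$$\sigma(t')=w_\sigma(t')\tag{5.2}$$
for all $\sigma\in\Gamma_z$. It contains $t^{|\Omega|}$ and the diagonal form of $h^{|\Omega|}$. It suffices to show that every $t'\in\mathcal U$ has a positive power in $\langle t\rangle$.

Let $\xi_\pm(t')\in V^{w_\pm}$ be the degree vectors of $t'$ at the two fixed places. Suppose both vanish. Then (5.2) shows that no $\psi(t')$ has a zero or a pole, so $t'$ is constant. By Lemma 5.5, it lies in the finite group $T_0$ of points fixed by all the $w_\sigma$.

*Step 1: Choice of Hamiltonians.* Fix an interior point $(i_0,l_0)$. Let $\lambda\in Q^\vee$ be a positive multiple of the fundamental coweight of $i_0$, so that all $\lambda_i>0$. Put $\nu^0=l_0\lambda/\lambda_{i_0}$.

Every dominant $\nu$ satisfies $\nu_i\ge\nu_{i_0}\lambda_i/\lambda_{i_0}$. Indeed, $\nu-\nu_{i_0}\lambda/\lambda_{i_0}$ is a dominant combination of the coroots of $M_\lambda$. Applying this to $\nu^+$ and $-\nu^-$ gives $\nu_i^-<\nu_i^0<\nu_i^+$ for all $i$.

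Let $J=\{i:\nu_i^0\in\kappa_i+\mathbb Z\}$, which contains $i_0$. The coefficients $H_i=c_{i,\nu_i^0}$, $i\in J$, are therefore Hamiltonians. By Proposition 5.4, they form a transcendence basis of $\mathbb C$ over an algebraically closed subfield $\Bbbk_0$ that contains all the other coefficients. Formula (5.1) defines $w_\sigma$ for all $\sigma$ in
$$\Gamma=\operatorname{Gal}(\mathbb F/\Bbbk_0(H,z)).$$

*Step 2: A power of $t'$ satisfies (5.2) for all $\sigma\in\Gamma$.* The formula $\sigma*t'=w_\sigma^{-1}(\sigma t')$ defines an action of $\Gamma/\Gamma_z$ on $\mathcal U$.

To compute $\xi_+(\sigma*t')$, multiply $\sigma$ by an element of $\Gamma_z$ so that it preserves the place over $\infty$. Since $d_+\in T(\Bbbk_0)$, the leading terms in (5.1) show that $w_\sigma(d_+)/d_+$ has finite order. By (★), $w_\sigma$ fixes $V^{w_+}$ pointwise. So $\xi_+(\sigma*t')=\xi_+(t')$, and likewise for $\xi_-$.

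Thus $(\sigma*t')/t'\in T_0$. We replace $t'$ by its $|T_0|$th power. Now $\chi_i(t')\in\Bbbk_0(H)[z^{\pm1}]$.

*Step 3: The characters $\chi_i(t')$ are polynomial in $H$.* Let $F\in\Bbbk_0[H]$ be irreducible. Extend the $F$-adic valuation of $\Bbbk_0(H,z)$ to $\mathbb F$. The residue field is $\overline{\Bbbk'(z)}$, for an algebraically closed field $\Bbbk'\supset\Bbbk_0$.

The reduction of $t$ has the same upper and lower coefficients as $t$, so Lemma 5.5 applies to it. Each element of $\operatorname{Gal}(\overline{\Bbbk'(z)}/\Bbbk'(z))$ is induced by some $\sigma\in\Gamma$ that preserves the valuation, and the two give the same element of $W$. By (5.2), these elements fix the valuation vector of $t'$. That vector is therefore zero. As $F$ was arbitrary, $\chi_i(t')\in\Bbbk_0[H][z^{\pm1}]$.

*Step 4: Growth in $H$.* Substitute $H_i=\eta_is^{\lambda_i}$, with new variables $\eta_i$ and $s$. Extend this substitution to an embedding of $\mathbb F$ into Puiseux series in $s^{-1}$ over $\mathbb K=\overline{\Bbbk_0(\eta,z)}$. By Lemma 5.1, after conjugating $t$ and $t'$ by an element of $W$,
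$$t=s^\lambda z^{\nu^0}d\,(1+o(1)),\qquad \chi_i^\lambda(d)=\begin{cases}\eta_i,&i\in J,\\0,&i\notin J.\end{cases}\tag{5.3}$$
In particular $\omega_{i_0}(d)=\eta_{i_0}$, and every $\psi(d)^{\pm1}$ is integral over $\overline{\mathbb Q}[\eta,\eta_{i_0}^{-1}]$.

The group $\operatorname{Gal}(\mathbb K/\Bbbk_0(\eta,z))$ acts on the coefficients of the series, and so maps to $\Gamma$. Let $D\subset W$ be the group of the resulting $w_\sigma$. It fixes $\lambda$, and it fixes the $s$-degree vector $\lambda'$ of $t'$. The automorphism $z^c\mapsto e^{2\pi\sqrt{-1}c}z^c$ over $\overline{\Bbbk_0(\eta)}$ gives an element $w\in D$ with $w(d)=\operatorname{ex}(\nu^0-\kappa)\,d$. Lemma 5.2 applies to this $w$.

We claim that $V^D=\mathbb R\lambda$. Let $\psi$ be a $D$-invariant element of the root lattice with $\langle\psi,\lambda\rangle=0$. Then $\psi(d)=\psi(z^{\nu^0}d)$ lies in $\Bbbk_0(\eta,z)$. By integrality,
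$$\psi(d)=c\,\eta_{i_0}^m\qquad\text{with }c\in\overline{\mathbb Q}.$$
So the $w$-invariant weight $\psi-m\omega_{i_0}$ takes an algebraic value at $d$. By Lemma 5.2 this weight is zero. Pairing with $\lambda$ gives $m=0$, so $\psi=0$. This proves the claim.

Hence $\lambda'\in\mathbb Q\lambda$. Replace $t'$ by $t'^a\,t^{|\Omega|b}$, with $a\ge1$ and $b$ chosen so that $\lambda'=0$. Step 3 applies to the new $t'$, and the polynomials $\chi_i(t')$ now have $s$-degree at most $0$. They are therefore independent of $H$, so $t'\in T(\overline{\Bbbk_0(z)})$.

*Step 5: The element $t'$ has finite order.* Put $\Gamma_H=\operatorname{Gal}(\mathbb F/\overline{\Bbbk_0(z)}(H))$. It fixes $t'$. By (5.2), $w_\sigma$ fixes $\xi_\pm(t')$ for all $\sigma\in\Gamma_H$.

Suppose $\xi_+(t')\ne0$. Using an invariant inner product, choose $\psi\ne0$ in the root lattice proportional to it. Then $\psi$ is fixed by $w_+$ and by all $w_\sigma$ with $\sigma\in\Gamma_H$. So $\psi(t)$ is a unit of $\overline{\Bbbk_0(z)}[H]$, and thus lies in $\overline{\Bbbk_0(z)}$.

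In the expansion (5.3), $\psi(t)$ is therefore independent of $s$. Hence $\langle\psi,\lambda\rangle=0$ and $\psi(t)=\psi(d)$. This element is algebraic over both $\Bbbk_0(z)$ and $\overline{\mathbb Q}(\eta)$, so it lies in $\overline{\mathbb Q}$. Then $\psi(d_+)=\psi(t)$ is algebraic, which contradicts (★).

So $\xi_+(t')=0$, and similarly $\xi_-(t')=0$. Thus $t'\in T_0$. ∎

## 6. Proof of Theorem 3.3

Surjectivity is Proposition 4.2. Let $\mathcal K\subset\mathcal L_{u,v}$ consist of the pairs for which $\mu^{x,y}$ is the identity. Let $\Lambda\subset\mathcal L_{u,v}$ consist of the pairs that act trivially on $V^u\oplus V^v$. By Proposition 3.2, $(u,v)\in\mathcal K$.

**Lemma 6.1.** *The map $\mu^{x,y}$ fixes all Casimirs if and only if $(x,y)\in\Lambda$. In particular $\mathcal K\subset\Lambda$.*

*Proof.* By Proposition 3.1, the map sends $\psi(\delta_+)$ to
$$\psi(\dot x^{-1}\dot u\dot x\dot u^{-1})\cdot(\bar x\psi)(\delta_+).$$
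Since $\delta_+$ takes all values, invariance forces $\bar x$ to fix $P^{\bar u}$, and hence $V^u$.

Conversely, if $\bar x$ fixes $V^u$ pointwise, then $\bar x$ and $\bar u$ lie in the Weyl group of $L$. Every $\psi\in P^{\bar u}$ extends to a character of $L$, so it is trivial on the commutator above. The same argument applies to $y$. ∎

**Lemma 6.2.** *If $\mathsf g=0$, then $\mathcal K=\Lambda$, and $\mathcal L_{u,v}/\Lambda=\overline Z(u)\times\overline Z(v)$.*

*Proof.* For the first claim, it suffices to show that the Casimirs generate the function field of $\mathcal X_{u,v}$. Let $\beta_j^\vee$ and $\gamma_j^\vee$ be the coroots of the linear parts of the inversions of $u$ and $v$. For a suitable lift, we have $f_i(c)\in B_+^{\rm u}\alpha_i^\vee(c)^{-1}\dot s_iB_+^{\rm u}$, and there is a similar formula for $e_i(c)$. So in the chart (2.1), the function $\psi_+(\delta_+)\psi_-(\delta_-)$ is a constant times the monomial with exponent
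$$\big(\psi_++\psi_-,\ (-\langle\psi_+,\beta_j^\vee\rangle)_j,\ (\langle\psi_-,\gamma_j^\vee\rangle)_j\big)\in P\oplus\mathbb Z^n .$$

Suppose this exponent is divisible by a prime $q$, and say $\ell(u)>0$. The $\beta_j^\vee$ span the same lattice as the coroots of the letters of $u$. So $\psi_+$ pairs to zero modulo $q$ with the latter. Since $\psi_+$ is $\bar u$-invariant, it is then $\bar\tau$-invariant modulo $q$. By (F), $\psi_+\in qP$, and then $\psi_-\in qP$ as well.

Thus $P^{\bar u}\oplus P^{\bar v}$ embeds as a saturated sublattice of the character lattice of the torus $\mathcal X_{u,v}$. By Lemma 5.3 both lattices have rank $n$, so they coincide.

For the second claim, consider the stabilizer of the $L$-alcove containing $E_u$ in the extended affine Weyl group of $L$. It is abelian, contains $u$, acts trivially on $V^u$, and surjects onto $\Omega$. So the condition on classes does not restrict the image of $\mathcal L_{u,v}$ in $\overline Z(u)\times\overline Z(v)$. ∎

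**Lemma 6.3.** *If $\mathsf g\ge1$, then $\mathcal K=\langle(u,v)\rangle$.*

*Proof.* The space $E_u$ contains a point $p$ on no wall, and the alcove containing $p$ is $u$-straight. Conjugating by a map from Proposition 3.2, we may assume that $p\in A$, and likewise for $v$.

Let $g$ be very general. For $(x,y)\in\mathcal K$, the conjugator can be chosen to be an element $h\in G^{x,y}$ that commutes with $g$. This $h$ is unique up to $Z(G)$. By Proposition 3.2, the assignment $(x,y)\mapsto h$ is a homomorphism modulo $Z(G)$. Theorem 5.6 therefore gives $(x,y)^a=(u,v)^b$ with $a\ge1$. The ratio $b/a$ defines a homomorphism $\rho:\mathcal K\to\mathbb Q$.

By Lemma 6.1, $x$ acts on $E_u$ by a translation. The points $x^jp$ are thus equally spaced on a line, so $\ell(x^a)=a\ell(x)$. The same holds for $y$. Hence
$$\ell(x)+\ell(y)=|\rho(x,y)|\,n.\tag{6.1}$$

*The homomorphism $\rho$ is injective.* If $\rho(x,y)=0$, then $x=y=\pi\in\Omega$ by (6.1), and $h\in T\dot\pi$. The element $h^{|\Omega|}\in T$ commutes with $g$, so it is central, and $h^{|\Omega|^2}=1$. The elements of $T\dot\pi$ with this property form finitely many $T$-conjugacy classes. Each has dimension $r-\dim T^{\bar\pi}$.

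Suppose $\pi\ne1$, and say $\ell(u)>0$. If $\pi$ fixed every inversion of $u$, then by induction along a reduced word it would fix every letter of $u$. It commutes with $\tau$, so by (F) it would be trivial. Therefore $h$ acts nontrivially on $B_+uB_+/B_+$.

The map $g'\mapsto(g'B_+,g'B_-)$ sends the centralizer of $h$ in $G^{u,v}$ to the $h$-fixed locus in $\mathbb C^n$. This locus has dimension less than $n$, and the fibres are cosets of $T^{\bar\pi}$. So the loops in $G^{u,v}$ that commute with some such $h$ form a set of dimension less than $r+n$. This set is defined over $\overline{\mathbb Q}$ and contains $g$, which is a contradiction.

*The image of $\rho$ is $\mathbb Z$.* By (6.1), the image is $\frac1m\mathbb Z$ for some $m\ge1$. Let $\rho(x,y)=1/m$. By injectivity $(x,y)^m=(u,v)$, so $g\in Z(G)\,h^m$ with $h\in G^{x,y}$. Since $g$ is very general,
$$r+n\le\dim G^{x,y}=r+n/m .$$
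Hence $m=1$. ∎

Lemmas 6.2 and 6.3 complete the proof of Theorem 3.3, and hence of Theorem 1.1. Corollary 3.4 now follows from Proposition 4.2.

*Proof of Corollary 3.5.* Suppose $k^{-1}gk\in G^{u,v}$, and let $G^{x,y}$ be the cell containing $k$. By Proposition 3.1(2), $(x,y)\in\mathcal L_{u,v}$. By the uniqueness in Proposition 3.2, $k^{-1}gk$ represents $\mu^{x,y}(g)$. This proves the first claim.

If $k$ commutes with $g$, then $\mu^{x,y}$ fixes a very general point, so it is the identity. When $\mathsf g\ge1$, Lemma 6.3 gives $(x,y)=(u,v)^j$ for some $j$, and then $k\in Z(G)\,g^j$. ∎
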